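\documentclass{amsart}

\usepackage{amsfonts, amssymb, hyperref}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\PMod}{\operatorname{PMod}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\KKK}{\mathcal{K}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\hT}{\widehat{\mathcal{T}}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\zG}{\Gamma}
\newcommand{\zg}{\gamma}
\newcommand{\zl}{\lambda}
\newcommand{\zs}{\sigma}
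\newcommand{\co}{\colon}

\title{Twists, Thurston matrices, and the size of a Hurwitz class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 37F20; Secondary: 57M12, 30F60, 55M20}

\keywords{Thurston map, Hurwitz class, Thurston obstruction, Lefschetz number}


\begin{document}

\begin{abstract}
We determine the number of combinatorial classes in the Hurwitz class of an arbitrary Thurston map. The number is infinite exactly when some twist commutes with a nontrivial pure mapping class. Equivalently, some twist has an invariant multicurve which either has $1$ as an eigenvalue or cuts out a periodic sphere, with at least four marked points, whose return map is a homeomorphism or a $(2,2,2,2)$-map. Otherwise the number of classes, with marked points labelled, is an explicit finite sum of determinants. This extends and sharpens a theorem of Floyd, Kelsey, Koch, Lodge, Parry, Pilgrim and Saenz on nearly Euclidean Thurston maps. An example shows that their eigenvalue criterion alone fails with five postcritical points.
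\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Twisting the rabbit polynomial by a pure mapping class always gives a map equivalent to one of three polynomials. Twisting $z^2+i$ gives two polynomials and infinitely many inequivalent obstructed maps \cite{BN}. We decide, for every Thurston map, whether its twists fall into finitely many classes. When they do, we compute the number which replaces three.

\subsection*{Thurston maps and Hurwitz classes}
By a {\em Thurston map} we mean an orientation-preserving branched covering $f\co S^2\to S^2$ of degree at least two, together with a finite set $P$ of at least three marked points which contains $f(P)$ and the critical values. Maps are considered up to isotopy relative to $P$. Put $G=\PMod(S^2,P)$. The {\em pure Hurwitz class} of $f$ is $GfG$. Replacing $G$ by $\Mod(S^2,P)$ gives the {\em impure Hurwitz class}, a finite union of pure ones.

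A {\em combinatorial class} is a conjugacy class under $\Mod(S^2,P)$, and a {\em labelled class} is a conjugacy class under $G$. A combinatorial class is a union of at most $(\#P)!$ labelled classes, so the distinction does not affect finiteness.

\subsection*{Multipliers of NET maps}
A {\em curve} is an isotopy class of essential nonperipheral simple closed curves in $S^2-P$. For a Thurston map $g$ and a curve $\zg$, put
\[
\zl_g\zg=\sum_{\alpha}\frac{1}{\deg(g\co\alpha\to\zg)}\,\alpha ,
\]
where $\alpha$ runs over the essential nonperipheral components of $g^{-1}(\zg)$, and extend linearly. If $\#P=4$, then $\zl_g\zg$ is a multiple of a single curve, and the coefficient is the {\em multiplier} of $\zg$. Maps with four postcritical points and only simple critical points are called {\em nearly Euclidean}, or NET. Our starting point is the following result.

\begin{theorem}[{\cite[Theorem 5]{origami}}]\label{thm:source}
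Let $\HHH$ be the impure Hurwitz class of a non-Euclidean NET map. Its set of multipliers is a computable invariant of $\HHH$. The pullback maps on Teichm\"uller space are constant exactly when all multipliers vanish, and all members of $\HHH$ are unobstructed exactly when all multipliers are less than $1$. There are infinitely many combinatorial classes in $\HHH$ exactly when $1$ is a multiplier.
\end{theorem}

The first two equivalences come from results which hold for any number of postcritical points, namely \cite[Theorem 5.1]{kps} and Thurston's characterization theorem \cite{DH}. The third is our subject. It is remarked in \cite{origami} that the theorem has analogues for general Thurston maps, but none is formulated there.

\subsection*{Invariant pairs}
For a multicurve $\zG$, possibly empty, let $g^*\zG$ be the multicurve formed by its essential nonperipheral preimages. If $g^*\zG=\zG$, then we call $\zG$ {\em invariant} and $(g,\zG)$ an {\em invariant pair}. Its {\em Thurston matrix} $M=M(g,\zG)$ is the matrix of $\zl_g$ on $\R^\zG$. Cut along $\zG$ and collapse each boundary circle to a new marked point. This gives a union $S_\zG$ of marked spheres, on which $g$ induces a self-map $g_\zG$. A periodic sphere of $g_\zG$ is {\em neutral} if it has at least four marked points and its first return map is either a homeomorphism or a {\em $(2,2,2,2)$-map}, that is, a map with that orbifold.

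These data range over a finite list. Let $\HHH$ be a pure Hurwitz class. Choose one multicurve $\zG$ from each $G$-orbit. Let $G_\zG$ be its stabilizer, and let $\HHH_\zG=\{g\in\HHH: g^*\zG=\zG\}$. Choose one $g$ from each orbit in $\HHH_\zG/G_\zG$, where $G_\zG$ acts by precomposition. We denote the resulting finite set of invariant pairs by $\PPP(\HHH)$.

\subsection*{The finiteness criterion}
Our first result has no hypothesis on the degree, the orbifold or the number of marked points.

\begin{theorem}\label{thm:finite}
Let $\HHH$ be the pure or impure Hurwitz class of a Thurston map. The following are equivalent.
\begin{enumerate}
\item $\HHH$ meets infinitely many combinatorial classes.
\item Some member of $\HHH$ commutes with a nontrivial element of $G$.
\item There is an invariant pair $(g,\zG)$ with $g\in\HHH$ such that
\begin{enumerate}
\item $1$ is an eigenvalue of $M(g,\zG)$, or
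\item $g_\zG$ has a neutral sphere.
\end{enumerate}
\end{enumerate}
Whether these conditions hold is algorithmically decidable.
\end{theorem}

The eigenvalue in 3a is not required to be the leading one. If $\#P=4$, then 3b holds only for $(2,2,2,2)$-maps, and we recover the last equivalence of Theorem~\ref{thm:source}. One might expect 3a to be the whole criterion whenever the orbifold is hyperbolic. This is false in the very next case.

\begin{theorem}\label{thm:example}
There is a Thurston map of degree $5$, with simple critical points, five postcritical points and hyperbolic orbifold, whose impure Hurwitz class contains infinitely many combinatorial classes although none of its Thurston matrices has $1$ as an eigenvalue.
\end{theorem}

\subsection*{The number of classes}
For a pure Hurwitz class $\HHH$, let $N(\HHH)$ be the number of labelled classes and $R(\HHH)$ the number of those represented by rational maps. To compute them we need three weights.

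The first is a Lefschetz number. The pullback map $\zs_g$ on Teichm\"uller space $\cT$ covers a correspondence $X,Y\co\cW\to\cM$ on moduli space, in which $Y$ is a finite covering \cite{K}. With $Y^!$ the transfer, put
\[
\ell(g)=\frac{1}{\deg Y}\sum_j(-1)^j\tr\big(X_*Y^!\mid H_j(\cM;\Q)\big).
\]
The same definition applies to $g_\zG$. Proposition~\ref{prop:lefschetz} writes $\ell$ as a sum of determinants whose entries are found by lifting finitely many curves.

The other two weights depend only on a Thurston matrix $M$. Draw an arrow $\zg\to\alpha$ whenever $\alpha$ occurs in $\zl_g\zg$. The strongly connected components of this directed graph on $\zG$ are the {\em blocks}. Write $M_B$ for the principal submatrix on a subset $B$. A block $B$ is {\em heavy} if $M_B$ has spectral radius at least $1$, and it is a {\em source} if no arrow enters it from outside. We call $\zG$, or $M$, {\em simple} if every source is heavy. Put
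\begin{align*}
\mu(M)&=\begin{cases}(-1)^s&\text{if the heavy blocks are exactly the sources, $s$ in number,}\\ 0&\text{otherwise,}\end{cases}\\
\nu(M)&=\sum_{\Delta}\sgn\det(I-M_\Delta)\;\mu(M_{\zG-\Delta}),
\end{align*}
where $\Delta$ runs over the simple invariant subsets of $\zG$. The empty matrix is simple and has $\det=\mu=1$.

\begin{theorem}\label{thm:count}
Let $\HHH$ be a pure Hurwitz class for which the conditions of Theorem~\ref{thm:finite} fail. Then
\begin{align}
N(\HHH)&=\sum_{(g,\zG)\in\PPP(\HHH)}\nu(M)\,\det(I-M)\,\ell(g_\zG),\label{eq:N}\\
R(\HHH)&=\sum_{(g,\zG)\in\PPP(\HHH)}\mu(M)\,\det(I-M)\,\ell(g_\zG).\label{eq:R}
\end{align}
Formula \eqref{eq:R} also holds when $N(\HHH)$ is infinite, provided $\HHH$ does not consist of $(2,2,2,2)$-maps.
\end{theorem}

This says more than Theorem~\ref{thm:source} even for NET maps.

\begin{corollary}\label{cor:four}
Let $\HHH$ be the pure Hurwitz class of a map with $\#P=4$ which is not a $(2,2,2,2)$-map. Let $\delta_1,\dots,\delta_s$ be the multipliers of the pairs in $\PPP(\HHH)$ with $\zG\ne\emptyset$. Then
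\[
R(\HHH)=\deg X+\deg Y-\sum_i\min(\delta_i,1).
\]
The number of obstructed labelled classes is infinite if some $\delta_i=1$, and otherwise it equals $\sum_i\max(\delta_i-1,0)$.
\end{corollary}

Both the rabbit and $z^2+i$ have $\deg X=1$ and $\deg Y=2$. The rabbit has $s=0$, while $z^2+i$ has $s=1$ and $\delta_1=1$. This gives the two answers with which we began.

\subsection*{Related work}
Twists with multiplier $1$ and four postcritical points were studied in \cite[\S 9]{kps}, on which \cite{origami} builds. Parry and Pilgrim \cite{PP} characterize the contracting Hurwitz classes, all of which are unobstructed and have finitely many combinatorial classes. They also give examples of the other possible behaviors.

We use the decomposition theory and canonical obstructions of Pilgrim \cite{kmp:canonical,kmp:combinations} and Selinger \cite{S1,S2}. The reduction of conjugacy to linear equations in Dehn twists also appears in \cite{SY,BD}. The list $\PPP(\HHH)$ is closely related to the strata scrambler of \cite{PP} and to the tropical correspondence of Ramadas \cite{R}. The idea of combining Lefschetz numbers of boundary faces with signs is borrowed from trace formulas for Hecke correspondences \cite{GM}.

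\subsection*{Summary} The rest of the paper is arranged as follows.

\subsubsection*{Systems of spheres (\S\ref{sec:systems})} We collect the standard facts that we use and explain the algorithm.

\subsubsection*{Classes without neutral spheres (\S\ref{sec:noneutral})} When 3b never holds, we parametrize the labelled classes by finitely many finitely generated abelian groups.

\subsubsection*{Neutral spheres (\S\ref{sec:neutral})} We complete the proof of Theorem~\ref{thm:finite}.

\subsubsection*{A degree 5 example (\S\ref{sec:example})} We prove Theorem~\ref{thm:example}.

\subsubsection*{The correspondence at infinity (\S\ref{sec:infinity})} We extend the correspondence to a compact manifold with corners and compute the Lefschetz numbers of its faces.

\subsubsection*{The counting formulas (\S\ref{sec:count})} We show that the fixed points on the boundary cancel, and we deduce Theorem~\ref{thm:count}.

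\section{Systems of spheres}\label{sec:systems}

Let $S$ be a finite disjoint union of oriented spheres, each with at least three marked points. A {\em system} is a map $g\co S\to S$ which takes each sphere onto a sphere by an orientation-preserving branched covering, possibly of degree one, and whose critical values and images of marked points are marked. The maps $g_\zG$ are systems. The definitions of \S\ref{sec:intro} extend to systems, with $G$, $\cT$ and $\cM$ now products over the spheres. A system is {\em rational} if $\zs_g$ has a fixed point.

\subsection*{Standard facts}
For the following see \cite{K,kmp:tw,kps} and, for the last item, \cite{kmp:combinations,BD}. Let $\HHH$ be a pure Hurwitz class of systems. For $w\in\Z^\zG$, let $T^w$ be the corresponding product of Dehn twists.

\begin{enumerate}
\item[(F1)] The action of $G$ on $\HHH$ by precomposition is free, with a finite number $D(\HHH)=\deg Y$ of orbits. The group of liftables $G_g=\{a\in G: ag\in gG\}$ has index $D(\HHH)$. The group $G$ acts freely on $\cT$, and $\cW=\cT/G_g$. The points of the algebraic set $\{X=Y\}\subset\cW$ correspond bijectively to the $G$-conjugacy classes of pairs $(g,\tau)\in\HHH\times\cT$ with $\zs_g(\tau)=\tau$.

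\item[(F2)] Let $\kappa$ be a common multiple of all positive integers up to the largest degree of $g$. Then $T^wg=gT^{\zl_gw}$ for every multicurve $\zG$ and every $w\in\kappa\Z^\zG$.

\item[(F3)] The stabilizer $G_\zG$ fixes every curve of $\zG$. It is a central extension of $\Gb=\PMod(S_\zG)$ by the twist group $\Z^\zG$, and $g\mapsto g_\zG$ is equivariant for pre- and postcomposition. The curves on $S_\zG$ are the curves disjoint from $\zG$ and not in $\zG$, and $\zl_{g_\zG}$ is $\zl_g$ modulo $\R^\zG$. Cutting along an invariant multicurve can be done in stages.
\end{enumerate}

\subsection*{Computing $\PPP(\HHH)$}
The map $\HHH_\zG/G_\zG\to\HHH/G$ is injective, so $\PPP(\HHH)$ is finite. An element of $\HHH/G$ is an isomorphism class of coverings with marked points upstairs, and is encoded by its monodromy. So $\HHH/G$ can be listed by applying generators of $G$ until nothing new appears. The orbit $gG$ meets $\HHH_\zG$ exactly when $g^*\zG$ and $\zG$ induce the same partitions of the marked points. Lifting $\zG$ and its complementary pieces then gives $M$ and the portrait of $g_\zG$, which determines the neutral spheres.

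Every invariant pair is conjugate to some $(gb,\zG)$ with $(g,\zG)\in\PPP(\HHH)$ and $b\in G_\zG$, and $b$ changes neither the matrix nor the portrait. Hence condition 3 of Theorem~\ref{thm:finite} is decidable.

\subsection*{Simple multicurves}
A Thurston matrix $M$ is simple if and only if $Mv\ge v$ for some positive vector $v$. Indeed, restricting such a $v$ to a source shows that the source is heavy. Conversely, let $v_0$ be the sum of Perron vectors of the sources. If the sources are heavy, then $Mv_0\ge v_0$, and $v=M^jv_0$ is positive for large $j$.

The curves which can be reached from a heavy block form a simple invariant multicurve. The eigenvalues of $M$ are those of its blocks. So every eigenvalue of modulus at least $1$ already occurs on a simple invariant subset.

\begin{lemma}[Thurston's theorem for systems]\label{lem:thurston}
For a system $g$ without neutral spheres, the following are equivalent.
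\begin{enumerate}
\item $g$ is rational.
\item Some orbit of $\zs_g$ has relatively compact image in $\cM$.
\item $g$ has no nonempty simple invariant multicurve.
\end{enumerate}
In this case the fixed point of $\zs_g$ is unique, the derivative there has spectral radius less than $1$, and the centralizer of $g$ in $G$ is trivial. Moreover $R(GgG)$ is finite, whether or not $g$ is rational.
\end{lemma}

\begin{proof}
For a marked Thurston map which is not a $(2,2,2,2)$-map, the equivalence and the claims about the fixed point are proved in \cite{DH,BCT}. So they hold for every first return map of $g$, the case of three marked points being trivial. Some iterate of $\zs_g$ depends only on the periodic spheres, and acts on their Teichm\"uller spaces by iterates of the pullback maps of the first return maps. Hence each of 1 and 2 holds for $g$ if and only if it holds for all first return maps, and the claims about the fixed point follow.

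The same is true of 3. A nonempty simple invariant multicurve of $g$ restricts to one for some first return map. Conversely, the iterated preimages of such a multicurve for a first return map form an invariant multicurve for $g$ with spectral radius at least $1$.

The centralizer fixes the unique fixed point, so it is trivial. The points of $\{X=Y\}$ are isolated, so they are finite in number.
\end{proof}

\section{Classes without neutral spheres}\label{sec:noneutral}

In this section $\HHH$ is a pure Hurwitz class of Thurston maps.

\subsection*{Regluing}
Let $(g,\zG)$ be an invariant pair. Put $C=G_\zG gG_\zG$ and $D(C)=\#(C/G_\zG)$, and let $\KKK=\Gb g_\zG\Gb$. All members of $C$ have the same matrix $M$. For $k\in\KKK$, let $C_k=\{g'\in C: g'_\zG=k\}$.

\begin{lemma}\label{lem:glue}
The orbits of $\Z^\zG$ acting on $C_k$ by conjugation are in bijection with
\[
\coprod_i\ \Z^\zG/(I-M)\Lambda_i ,
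\]
for subgroups $\Lambda_i\le\Z^\zG$ whose indices have sum $D(C)/D(\KKK)$. So their number is infinite if $\det(I-M)=0$, and is $|\det(I-M)|\,D(C)/D(\KKK)$ otherwise.
\end{lemma}

\begin{proof}
The map $C/G_\zG\to\KKK/\Gb$ is equivariant for the transitive left action of $G_\zG$, so each fiber has $D(C)/D(\KKK)$ elements. Since $\Gb$ acts freely on the right of $\KKK$, this is also the number of right $\Z^\zG$-orbits in $C_k$.

Split $C_k$ into double cosets $\Z^\zG g_i\Z^\zG$, and put $\Lambda_i=\{w: T^wg_i\in g_i\Z^\zG\}$. The index of $\Lambda_i$ is the number of right orbits in the $i$th double coset. Lifting is a homomorphism $\Lambda_i\to\Z^\zG$. It agrees with $M$ on a subgroup of finite index by (F2), hence everywhere. Every element of the double coset is conjugate to some $g_iT^a$. The conjugate $T^wg_iT^aT^{-w}$ lies in $g_i\Z^\zG$ exactly when $w\in\Lambda_i$, and then it equals $g_iT^{a-(I-M)w}$.
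\end{proof}

\subsection*{Canonical obstructions}
Let $\zG_g$ be the set of curves whose hyperbolic lengths tend to zero along the orbits of $\zs_g$. We use three results from \cite[\S\S 3, 5]{S2}, all valid for marked maps with any orbifold. The multicurve $\zG_g$ is simple and invariant. Each first return map of $g_{\zG_g}$ of degree at least two has empty canonical obstruction. A Thurston map with empty canonical obstruction is unobstructed unless it is a $(2,2,2,2)$-map. Together they show that $g_{\zG_g}$ is rational if it has no neutral sphere.

\begin{lemma}\label{lem:canonical}
Suppose that no invariant pair of $\HHH$ has a neutral sphere. Let $\Delta$ be a simple invariant multicurve for $g\in\HHH$. Then $\Delta\subset\zG_g$, with equality if and only if $g_\Delta$ is rational.
\end{lemma}

\begin{proof}
Take $v>0$ with $M(g,\Delta)v\ge v$. At a point $\tau\in\cT$, choose disjoint annuli about $\Delta$ with moduli $\epsilon v$. By the Gr\"otzsch inequality such annuli exist at every $\zs_g^j(\tau)$. So the lengths of the curves of $\Delta$ stay bounded, and by the collar lemma they do not cross $\zG_g$.

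All preimages of $\zG_g$ lie in $\zG_g$. Hence $\Delta-\zG_g$ is a simple invariant multicurve for $g_{\zG_g}$, and it is empty by Lemma~\ref{lem:thurston}. In the same way $\zG_g-\Delta$ is simple and invariant for $g_\Delta$, so it is empty if $g_\Delta$ is rational.
\end{proof}

\begin{proposition}\label{prop:noneutral}
Suppose that no invariant pair of $\HHH$ has a neutral sphere. Then the labelled classes in $\HHH$ are in bijection with a finite disjoint union of groups $\Z^\zG/(I-M)\Lambda$, where $(g,\zG)\in\PPP(\HHH)$ and $\Lambda$ has finite index in $\Z^\zG$. Conditions 1, 2 and 3a of Theorem~\ref{thm:finite} are equivalent. If they fail, then
\begin{equation}\label{eq:rec}
N(\HHH)=\sum_{\substack{(g,\zG)\in\PPP(\HHH)\\ \zG\text{ simple}}}|\det(I-M)|\,\frac{R(\KKK)}{D(\KKK)},\qquad \KKK=\Gb g_\zG\Gb .
\end{equation}
\end{proposition}

\begin{proof}
Conjugacies respect canonical obstructions. By Lemma~\ref{lem:canonical}, a labelled class therefore amounts to one of the chosen multicurves $\zG$ together with a $G_\zG$-conjugacy class of maps $g\in\HHH_\zG$ for which $M$ is simple and $g_\zG$ is rational.

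Fix a double coset $C\subset\HHH_\zG$ with simple matrix. Choose a representative $k$ of each of the $R(\KKK)$ rational classes in $\KKK$. The centralizer of $k$ is trivial, so two members of $C_k$ are conjugate under $G_\zG$ only if they are conjugate under $\Z^\zG$. Lemma~\ref{lem:glue} now gives the parametrization. If 3a fails, it also gives \eqref{eq:rec}, because $C$ accounts for $D(C)$ members of $\PPP(\HHH)$. In particular 1 implies 3a.

Suppose that $M(g,\zG)$ has eigenvalue $1$. This eigenvalue occurs on a simple invariant subset of $\zG$, hence on $\zG_g$ by Lemma~\ref{lem:canonical}. So one of the groups above is infinite, and 1 holds. There is also a nonzero $w\in\kappa\Z^\zG$ with $Mw=w$. By (F2), $T^w$ commutes with $g$, so 2 holds.

Finally, let $c\ne1$ in $G$ commute with $g$. Then $c$ stabilizes $\zG_g$. Its image in $\Gb$ commutes with the rational system $g_{\zG_g}$, so it is trivial. Thus $c=T^w$ with $w\ne0$. Applying (F2) and (F1) to $c^\kappa$ gives $Mw=w$, so 3a holds.
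\end{proof}

\section{Neutral spheres}\label{sec:neutral}

\subsection*{A growth invariant}
For a Thurston map or homeomorphism $g$, put
\[
\theta(g)=\sup\ \limsup_{j\to\infty}\ i(\alpha_j,\beta)^{1/j}.
\]
Here $i$ is geometric intersection number, and the supremum is over all curves $\beta$ and all sequences of curves with $\alpha_{j+1}\in g^*\{\alpha_j\}$. This is a conjugacy invariant.

It is also finite. Fix $\tau\in\cT$. By the Schwarz lemma, the length of $\alpha_j$ at $\zs_g^j(\tau)$ is at most $(\deg g)^j$ times the length of $\alpha_0$ at $\tau$. The Teichm\"uller distance from $\tau$ to $\zs_g^j(\tau)$ is at most $j\,d(\tau,\zs_g\tau)$. By Wolpert's inequality, the length of $\alpha_j$ at $\tau$ is $O(c^j)$ for a constant $c$ depending only on $g$ and $\tau$. Hence so is $i(\alpha_j,\beta)$.

\begin{lemma}\label{lem:neutral}
Let $F$ be a homeomorphism or a $(2,2,2,2)$-map of a marked sphere $(S_0,P_0)$ with $\#P_0\ge4$. There are $h\in\PMod(S_0,P_0)$, with $\theta(Fh)$ arbitrarily large, such that $Fh$ commutes with an element of infinite order in $\PMod(S_0,P_0)$.
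\end{lemma}

\begin{proof}
First let $F$ be a homeomorphism. The curve graph is Gromov hyperbolic, and the action of $\PMod(S_0,P_0)$ on it is nonelementary \cite{MM}. So we may choose a pure pseudo-Anosov $h$ whose attracting point is not sent by $F$ to its repelling point. The stable translation length of $Fh^j$ then tends to infinity. Distance in the curve graph is $O(1+\log(1+i))$, so $\theta(Fh^j)\to\infty$. A pure power of $Fh^j$ is the required commuting element.

Now let $F$ be a $(2,2,2,2)$-map of degree $d$ with postcritical set $Q$. Identify $S_0$ with the quotient of $\R^2/2\Z^2$ by $\pm1$, so that $Q$ is the image of $\Z^2$. Relative to $Q$, the map $F$ is isotopic to a map $F_0$ induced by an integral affine map, whose matrix $A$ has determinant $d$ \cite[\S 9]{DH}. Twisting replaces $A$ by $AB$, where $B$ is any matrix in the level $2$ congruence subgroup. So we may assume that $|\tr A|$ is as large as we like. Then $A$ has real irrational eigenvalues and large spectral radius $\rho$.

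A curve separating $Q$ into two pairs determines a primitive vector $w\in\Z^2$ up to sign. Its $j$th preimages determine the vector $(dA^{-1})^jw$ divided by a factor of $d^j$. Forgetting marked points does not increase intersection numbers. Hence every twist with matrix $A$ has $\theta\ge\rho/d$.

We next twist $F$, without changing $A$, to make it conjugate to $F_0$ as a marked map. Write $F=F_0a_0'$, with $a_0'$ isotopic to the identity relative to $Q$. For each $x\in P_0$ we construct a path $\beta_x$ from $x$ to a point $\hat x$, constant if $x\in Q$ and avoiding $Q$ otherwise, such that
\begin{equation}\label{eq:lift}
\text{the $F_0$-lift of $\beta_{F(x)}$ starting at $a_0'(x)$ ends at $\hat x$.}
\end{equation}
For bounded $j$, the number of fixed points of $F_0^j$ is comparable to $\rho^j$, because the numbers $|\det(A^j\pm I)|$ are. So for large $\rho$ there is an injection $x\mapsto\hat x$, from the periodic points of $P_0-Q$ into $S_0-Q$, which conjugates $F$ to $F_0$. For each such $x$, join $a_0'(x)$ to $\hat x$ by a path avoiding $F_0^{-1}(Q)$, and let $\beta_{F(x)}$ be its image under $F_0$.

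Treat the remaining points by induction on the time they take to reach $Q$ or a cycle. Define $\hat x$ by \eqref{eq:lift}. The map $x\mapsto\hat x$ remains injective: if $\hat x_1=\hat x_2$, then $F(x_1)=F(x_2)$ by induction, and then $x_1=x_2$ by uniqueness of lifts. In particular $\hat x\notin Q$ for $x\notin Q$, and we take for $\beta_x$ any path from $x$ to $\hat x$ in $S_0-Q$.

After a small perturbation, no two of these paths meet at equal times. So they extend to an isotopy relative to $Q$ from the identity to a homeomorphism $a$. Lifting the isotopy gives $a'$ with $aF=F_0a'$, and $a'=a$ on $P_0$ by \eqref{eq:lift}. Thus $h=a'^{-1}a$ is pure, and $Fh=a^{-1}F_0a$.

The points $\hat x$ are preperiodic for $F_0$, so they have rational coordinates. The real quadratic order $\Z[A]$ has a unit of infinite order and determinant $1$. A suitable power of this unit fixes every $\hat x$ and commutes with $F_0$. Its conjugate by $a$ is the required element.
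\end{proof}

\subsection*{Proof of Theorem~\ref{thm:finite}}
Each condition holds for a finite union of pure Hurwitz classes if and only if it holds for one of them. So we may assume that $\HHH$ is pure. Decidability was shown in \S\ref{sec:systems}. By Proposition~\ref{prop:noneutral}, it remains to prove that 3b implies both 1 and 2.

Let $S_0$ be a neutral sphere of $g_\zG$, with period $p$ and first return map $F$. Take $h$ as in Lemma~\ref{lem:neutral}. Choose $b\in G_\zG$ inducing $h$ on $S_0$ and the identity on the other spheres. The first return map of $k=(gb)_\zG$ on $S_0$ is $Fh$, so $\theta(gb)\ge\theta(Fh)^{1/p}$. The invariant $\theta$ is thus finite and unbounded on $\HHH$, which gives 1.

If $\det(I-M)=0$, then 2 follows from (F2). Suppose that $\det(I-M)\ne0$, and let $c$ be an element of infinite order commuting with $Fh$. By (F1), after replacing $c$ by a power, we can lift it successively under $k$ to pure mapping classes on all spheres which eventually map to $S_0$. Lifting once around the cycle returns $c$, since $cF h=Fhc$ and pure lifts are unique. Using the identity on the remaining spheres, we obtain an element of infinite order in $\Gb$ which commutes with $k$.

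Lift this element to $\tilde c\in G_\zG$. Conjugation by $\tilde c$ permutes the $\Z^\zG$-conjugacy classes in $C_k$, of which there are finitely many by Lemma~\ref{lem:glue}. So $T^w\tilde c^{\,j}$ commutes with $gb$ for some $w\in\Z^\zG$ and $j\ge1$. This element is nontrivial, which gives 2. \qed

\section{A degree 5 example}\label{sec:example}

Here we prove Theorem~\ref{thm:example}. Let $f_0$ be the map induced by $(s,t)\mapsto(5s,t)$ on the quotient of $\R^2/2\Z^2$ by $\pm1$. Its critical points are simple, and it has a set $Q$ of four critical values. A regular fiber can be identified with $\Z/5\Z$ so that the monodromy about each critical value is a reflection $j\mapsto c-j$. Choose $x\notin Q$ and put $P=Q\cup\{x\}$. Let $f=f_0h$, where $h$ is an orientation-preserving homeomorphism with $h(P)=f_0^{-1}(x)$.

Then $f^{-1}(x)=P$. So the postcritical set is $P$, and the orbifold has signature $(2,2,2,2,2)$. Every member $g$ of the impure Hurwitz class has the same description: one marked point $x$ is a regular value with preimage $P$, and the other four have reflections as monodromy.

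\subsection*{The Thurston matrices}
Every curve $\zg$ bounds a disk $D$ with two marked points and a disk $D'$ with three. There are three cases.

If $x\in D$, then $g^{-1}(D)$ consists of three disks, mapping with degrees $2,2,1$ and containing $2,2,1$ marked points. So $\zl_g\zg=\frac12\alpha_1+\frac12\alpha_2$ with $\alpha_1\ne\alpha_2$.

If $x\notin D$, then the monodromy of $\zg$ is a product of two reflections. When this product is a $5$-cycle, $g^{-1}(D)$ is a single disk without marked points, and $\zl_g\zg=0$.

When the product is trivial, $\zg$ has five preimages of degree one. Each of $g^{-1}(D)$ and $g^{-1}(D')$ consists of two annuli of degree $2$ and a disk of degree $1$. These six pieces form a chain. Starting from the disk over $D$, they contain $0,2,0,2,0,1$ marked points. Only the two boundary curves of the third piece are essential and nonperipheral, and they are isotopic. So $\zl_g\zg=2\alpha$ for some curve $\alpha$.

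Now let $(g,\zG)$ be an invariant pair. The multicurve $\zG$ has at most two curves, and their disks $D$ are disjoint. If neither disk contains $x$, then $M$ has even integer entries, so $\det(I-M)$ is odd. Otherwise $\zG$ has two curves, and with the one enclosing $x$ listed first, $M$ is one of
\[
\begin{bmatrix}1/2&0\\1/2&0\end{bmatrix},\qquad
\begin{bmatrix}1/2&0\\1/2&2\end{bmatrix},\qquad
\begin{bmatrix}1/2&2\\1/2&0\end{bmatrix}.
\]
In these cases $\det(I-M)=\pm\frac12$. So $1$ is never an eigenvalue.

\subsection*{A neutral sphere}
A vertical curve $\zg$ has trivial monodromy. Since $\Mod(S^2,P)$ is transitive on curves, we can precompose $f$ with a mapping class to get $g$ with $\zl_g\zg=2\zg$. The disk $D'$ gives a sphere $S_0$ with four marked points: $x$, two critical values $c_1,c_2$, and the point $n$ coming from $\zg$.

The induced map $F$ on $S_0$ comes from the fourth piece of the chain, an annulus covering $D'$ twice. So $F$ is a quadratic self-map of $S_0$ with critical values $c_1,c_2$. The preimage of $n$ consists of $n$ and one other marked point, and the preimage of $x$ consists of the remaining two. No marked point is critical. Either $c_1,c_2\mapsto x\mapsto n$, or $\{F(c_1),F(c_2)\}=\{x,n\}$. In both cases $F$ is a $(2,2,2,2)$-map. So $S_0$ is neutral, and Theorem~\ref{thm:example} follows from Theorem~\ref{thm:finite}. \qed

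\section{The correspondence at infinity}\label{sec:infinity}

In this section $\HHH$ is any pure Hurwitz class of systems.

\subsection*{Coordinates}
Let $\overline\cM$ be the Deligne--Mumford compactification of $\cM$. Near a point where $\zG$ is pinched, choose holomorphic coordinates $(q,u)$, with $q=(q_\zg)_{\zg\in\zG}$, in which the boundary is $\prod q_\zg=0$. Write $q_\zg=\exp(2\pi iz_\zg)$ and $z=x+iy$. Then $(z,u)$ are coordinates on an open subset of $\cT$, in which $T^w$ acts by $z\mapsto z+w$; see \cite{HK}.

Allowing $y_\zg=\infty$ enlarges $\cT$ to a manifold with corners $\hT$. The group $G$ acts freely and properly discontinuously on $\hT$. The quotient is compact, being the real oriented blow-up of $\overline\cM$ along its boundary divisors. A point $p\in\hT$ determines the multicurve $\zG(p)=\{\zg:y_\zg=\infty\}$. The {\em open face} of $\zG$ is $\{p:\zG(p)=\zG\}$, and the {\em closed face} is $\hT_\zG=\{p:\zG(p)\supset\zG\}$. The open face is an $\R^\zG$-bundle over the Teichm\"uller space of $S_\zG$. So $\hT_\zG/G_\zG$ is a compact $K(G_\zG,1)$.

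\begin{lemma}\label{lem:local}
In such coordinates for $\zG$ and $g^*\zG$,
\begin{equation}\label{eq:local}
\zs_g(z,u)=\big(\zl_gz+\Theta(q^{1/\kappa},u),\ U(q^{1/\kappa},u)\big),
\end{equation}
where $\Theta$ and $U$ are holomorphic near $q=0$. In particular $\zs_g$ extends continuously to $\hT$, and $\zG(\zs_gp)=g^*\zG(p)$.
\end{lemma}

\begin{proof}
Pullback extends continuously to noded surfaces, taking the stratum of $\zG$ to that of $g^*\zG$ \cite{S1}; this is also the compactification by admissible covers used in \cite{R}. So the target coordinates $q'\circ\zs_g$ and $u'\circ\zs_g$ are defined and bounded near the given point. By (F2) they are invariant under $\kappa\Z^\zG$. Hence they extend to holomorphic functions of $(q^{1/\kappa},u)$. Each $q'_\alpha\circ\zs_g$ vanishes only on coordinate hyperplanes, so it is a monomial in $q^{1/\kappa}$ times a unit. The exponents are given by (F2).
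\end{proof}

\subsection*{Lefschetz numbers of faces}
Let $(g,\zG)$ be an invariant pair and $C=G_\zG gG_\zG$. The maps $\zs_g$ and the identity induce a correspondence
\[
X,Y\co\hT_\zG/(G_\zG\cap G_g)\to\hT_\zG/G_\zG ,
\]
in which $Y$ is a covering of degree $D(C)$. Let $L(C)$ be the alternating sum of the traces of $X_*Y^!$ on $H_*(G_\zG;\Q)$. For $\zG=\emptyset$ this is $L(\HHH)=D(\HHH)\ell(g)$.

To compute these numbers we adapt the dual bases for configuration spaces described by Sinha \cite{Si}. On each sphere, label the marked points $1,\dots,m,\infty$. For a curve $\zg$ on that sphere, let $E(\zg)$ be the set of labels which it separates from $\infty$. For a pair $e\subset\{1,\dots,m\}$, put
\[
\eta_e(\zg)=[\,e\subset E(\zg)\,]-[\,\{1,2\}\subset E(\zg)\,],
\]
where a bracket is $1$ if its content is true and $0$ if not. Set $\eta_e=0$ on the curves of the other spheres, and extend linearly. If the marked points have positions $p_1,\dots,p_m,\infty$, then $\eta_{\{i,j\}}(\zg)$ is the winding number of $(p_i-p_j)/(p_1-p_2)$ along the twist about $\zg$. So $\eta_e$ is a class in $H^1(G;\Q)$.

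A {\em pattern} $\pi$ consists, for each sphere, of a partition of $\{1,\dots,m\}$ into ordered lists, each beginning with its least element, with $1$ and $2$ in different lists. Its {\em edges} are the pairs of consecutive entries. To each edge $e$ associate a curve $\zg_e$ for which $E(\zg_e)$ is the initial segment ending with $e$. Choose the curves of one pattern to be disjoint.

\begin{proposition}\label{prop:lefschetz}
With $e$ and $e'$ running over the edges of $\pi$,
\[
L(\HHH)=\sum_{g\in\HHH/G}\ \sum_\pi\ \det\big(-\eta_e(\zl_g\zg_{e'})\big)_{e,e'} .
\]
For every invariant pair, $L(C)=D(C)\det(I-M)\,\ell(g_\zG)$.
\end{proposition}

\begin{proof}
The twists about disjoint curves $\zg_1,\dots,\zg_j$ commute, so they define a torus class $[\zg_1,\dots,\zg_j]\in H_j(G;\Q)$. Extend this notation multilinearly. The torus defined by the $\kappa$th powers of the twists lifts to every sheet of $Y$. So (F2) gives
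\begin{equation}\label{eq:tori}
X_*Y^![\zg_1,\dots,\zg_j]=\sum_{g\in\HHH/G}[\zl_g\zg_1,\dots,\zl_g\zg_j].
\end{equation}
A product of classes $\eta_e$ is evaluated on a torus class by a determinant.

We claim that if $\pi$ and $\pi'$ have equally many edges, then $\det(\eta_e(\zg_{e'}))_{e\in\pi,\,e'\in\pi'}$ is $1$ for $\pi=\pi'$ and $0$ otherwise. The second bracket in $\eta_e$ vanishes here. For $\pi=\pi'$ the matrix is unitriangular. Suppose that the determinant is nonzero, and let $E$ be an initial segment of a list of $\pi'$. The $\#E-1$ columns with $e'\subset E$ are supported on rows with $e\subset E$. So $\pi$ has at least $\#E-1$ edges in $E$, and $E$ is an interval in a list of $\pi$. Since the numbers of lists agree, $\pi$ and $\pi'$ have the same underlying partition. An interval containing the least element of a list is an initial segment, so the orders agree too.

A sphere has $m!/2$ patterns. This is the total Betti number of its moduli space, whose Poincar\'e polynomial is $\prod_{j=2}^{m-1}(1+jt)$. So the tori of the patterns form a basis of $H_*(G;\Q)$, dual to the products of the $\eta_e$. The first formula now follows from \eqref{eq:tori}.

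For each $\zg\in\zG$ there are four marked points which $\zg$, and no other curve of $\zG$, separates into two pairs. Winding numbers of their cross-ratios give a retraction $G_\zG\to\Z^\zG$. Hence $G_\zG\cong\Z^\zG\times\Gb$, and $H_*(G_\zG;\Q)=\bigwedge\Q^\zG\otimes H_*(\Gb;\Q)$ is spanned by torus classes. Formula \eqref{eq:tori} holds here with $C/G_\zG$ in place of $\HHH/G$. By (F3), the operator $X_*Y^!$ preserves the filtration by the subspaces $\bigwedge^{\ge j}\Q^\zG\otimes H_*(\Gb;\Q)$. On the $j$th graded piece it is the tensor product of $\bigwedge^jM$ with $D(C)/D(\KKK)$ times the operator for $\KKK=\Gb g_\zG\Gb$. Since $\sum_j(-1)^j\tr\bigwedge^jM=\det(I-M)$, the second formula follows.
\end{proof}

\section{The counting formulas}\label{sec:count}

We first prove \eqref{eq:R} for every pure Hurwitz class $\HHH$ of systems which themselves have no neutral sphere. The systems $g_\zG$ with $\zG\ne\emptyset$ are allowed to have neutral spheres.

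We use the Lefschetz--Hopf theorem in the following form \cite{Cr}. Let $Y$ be a finite covering of compact polyhedra, and let $X$ be a continuous map with the same source and target such that $\{X=Y\}$ is finite. Then the alternating sum of the traces of $X_*Y^!$ is the sum, over $\{X=Y\}$, of the fixed point indices of the local maps $X\circ Y^{-1}$.

\subsection*{A perturbation}
The fixed points on the boundary need not be isolated, so we perturb. The logarithmic tangent bundle of $\overline\cM$ is the bundle framed locally by the $\partial/\partial z_\zg$ and $\partial/\partial u_j$. Choose smooth sections $V_1,\dots,V_r$ which span it over $\R$ at every point. Let $\Phi_t$ be the time one flow of $\sum t_jV_j$, lifted to $\hT$. In coordinates, $\Phi_t$ adds to $(z,u)$ a smooth function of $(t,q,u)$. It commutes with $G$ and preserves every face. For small $t$ and every $p$, the map $t\mapsto\Phi_t(p)$ is a submersion to the open face containing $p$.

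Put $\zs_{g,t}=\Phi_t\circ\zs_g$. It has the form \eqref{eq:local}, with functions $\Theta_t$ and $U_t$ which are smooth in $(t,q^{1/\kappa},u)$. The next lemma shows that the perturbation creates no interior fixed points near infinity, even if there are obstructions with eigenvalue $1$.

\begin{lemma}\label{lem:escape}
For all sufficiently small $t$, the fixed points in $\cW$ of the perturbed correspondence lie in one compact set.
\end{lemma}

\begin{proof}
Suppose not. Since $\hT/G_g$ is compact and $G$ acts properly discontinuously, there are $g\in\HHH$, parameters $t_j\to0$, and fixed points $\tau_j\in\cT$ of $\zs_{g,t_j}$ which converge to a point $p$ with $\zG=\zG(p)\ne\emptyset$. Then $\zs_g(p)=p$, so $\zG$ is invariant. Let $u_0$ be the $u$-coordinate of $p$, and put $b=\im\Theta(0,u_0)$. We have $U(0,u_0)=u_0$.

The $y$-coordinates $y_j$ of the $\tau_j$ satisfy $(I-M)y_j\to b$, and all their entries tend to infinity. So $b=(I-M)y_*$ for some $y_*\in\R^\zG$, and the distance from $y_j-y_*$ to $\ker(I-M)$ tends to zero. This kernel is a rational subspace, and we conclude that it contains a positive vector $v\in\kappa\Z^\zG$. Thus $\zG$ is simple, and $T^v$ commutes with $g$. We will find an orbit of $\zs_g$ which is relatively compact in $\cM$, contrary to Lemma~\ref{lem:thurston}.

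On a half-plane $\im\zeta>c$, let $\tau(\zeta)\in\cT$ be the point with coordinates $(iy_*+\zeta v,\,u_0)$. Let $\psi_k(\zeta)$ be the image of $\zs_g^k(\tau(\zeta))$ in $\cM$. Every $\psi_k$ is holomorphic on the whole half-plane, and has period $1$ because $T^v$ commutes with $g$. For fixed $k$, induction and \eqref{eq:local} show that $\zs_g^k(\tau(\zeta))$ has coordinates
\[
y=y_*+v\im\zeta+o(1),\qquad u=u_0+o(1)\qquad\text{as }\im\zeta\to\infty .
\]
Let $\chi$ be a cross-ratio of four marked points on one sphere. Locally $\chi$ is a Laurent monomial in $q$ times a unit. So the periodic harmonic function $\log|\chi\circ\psi_k|-\log|\chi\circ\psi_0|$ tends to zero as $\im\zeta\to\infty$. Its mean over every horizontal segment of length $1$ is therefore zero.

Fix $\zeta_0$ in the half-plane. The functions $\chi\circ\psi_k$ omit $0$, $1$ and $\infty$. If a subsequence tended to $0$ at $\zeta_0$, then by the theorems of Montel and Hurwitz it would tend to $0$ uniformly on $[\zeta_0,\zeta_0+1]$. This is impossible, because the mean of $\log|\chi\circ\psi_k|$ there does not depend on $k$. So every cross-ratio is bounded away from zero on the sequence $\psi_k(\zeta_0)$. This sequence is therefore relatively compact in $\cM$.
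\end{proof}

At $t=0$ the fixed points in $\cW$ correspond to the rational labelled classes. By Lemma~\ref{lem:thurston} each is nondegenerate and has index $1$. So by Lemma~\ref{lem:escape}, for small $t$ there are exactly $R(\HHH)$ interior fixed points, each of index $1$.

\subsection*{Local indices}
By parametric transversality, we may fix a small $t$ such that every fixed point $p$ of every $\zs_{g,t}$ is nondegenerate within its own open face. Let $\epsilon(g,p)=\pm1$ be its index there. On that face the map is
\[
(x,u)\mapsto\big(Mx+\re\Theta_t(0,u),\ U_t(0,u)\big),\qquad M=M(g,\zG(p)).
\]
The derivative is block triangular, so nondegeneracy forces $\det(I-M)\ne0$.

\begin{lemma}\label{lem:index}
Let $\zs_{g,t}(p)=p$, and let $\Delta\subset\zG=\zG(p)$ be invariant. Then $p$ is an isolated fixed point in $\hT_\Delta$. Its index there is $\epsilon(g,p)$ if $M_{\zG-\Delta}$ is simple, and $0$ otherwise.
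\end{lemma}

\begin{proof}
Put $A=M_{\zG-\Delta}$. It has no zero row, and $1$ is not an eigenvalue of $A$. Coordinates on $\hT_\Delta$ near $p$ are $x$, $u$ and $y=(y_\zg)_{\zg\in\zG-\Delta}$. For $0\le s\le1$ consider the map
\[
(x,u,y)\mapsto\big(Mx+\re\Theta_t,\ U_t,\ Ay+s\,(\im\Theta_t)_{\zG-\Delta}\big),
\]
where $\Theta_t$ and $U_t$ are evaluated at $(sq^{1/\kappa},u)$. For $s=1$ this is $\zs_{g,t}$.

At a fixed point of one of these maps, let $J$ be the set of indices for which $y_\zg$ is finite. The rows of $A$ indexed by $J$ vanish outside the columns $J$. So $I-A_J$ is invertible and $(I-A_J)y_J$ is bounded, uniformly in $s$. Near $p$ this forces $J=\emptyset$, and then the fixed point is $p$ by nondegeneracy. Hence $p$ is isolated throughout the homotopy. For $s=0$ the map is a product. So the index is $\epsilon(g,p)$ times the index of $y\mapsto Ay$ at the corner $(\infty,\dots,\infty)$, its only fixed point in $(0,\infty]^{\zG-\Delta}$.

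If $A$ is simple, take $v>0$ with $Av\ge v$. The box $\{y\ge v\}$ is a compact contractible neighborhood of the corner which is mapped into itself. So the last index is $1$.

If $A$ is not simple, it has a source $B$ of spectral radius less than $1$. Consider the homotopy $y\mapsto\min(Ay,c)$ for $1\le c\le\infty$, the minimum being taken in each coordinate. A fixed point with $c<\infty$ would be finite and positive and satisfy $y_B\le A_By_B$, which is impossible. So the index is $0$.
\end{proof}

\begin{lemma}\label{lem:cancel}
Let $(g,\zG)$ be an invariant pair with $\zG\ne\emptyset$. Then $\sum\mu(M_\Delta)=0$, where the sum is over the invariant $\Delta\subset\zG$ for which $M_{\zG-\Delta}$ is simple.
\end{lemma}

\begin{proof}
Call a heavy block {\em terminal} if no other heavy block can be reached from it. For a set $J$ of terminal blocks, let $\Delta_J$ be the set of curves which can be reached from $J$. The sets $\Delta_J$ are precisely the invariant subsets with $\mu\ne0$, and $\mu(M_{\Delta_J})=(-1)^{\#J}$.

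No arrow leaves $\Delta_J$. So the sources of $\zG-\Delta_J$ are the sources of $\zG$ not contained in $\Delta_J$. The other sources of $\zG$ belong to $J$ and are heavy. Hence $M_{\zG-\Delta_J}$ is simple if and only if $M$ is. If $M$ is not simple, every term vanishes. If $M$ is simple, there is at least one terminal block, and $\sum_J(-1)^{\#J}=0$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:count}}
By Proposition~\ref{prop:lefschetz}, the right side of \eqref{eq:R} equals
\[
\sum_\Delta\ \sum_{C\subset\HHH_\Delta}\mu(M)\,L(C),
\]
where $\Delta$ runs over the chosen multicurves and $C$ over the double cosets of $G_\Delta$. The perturbation does not change $L(C)$. As in (F1), the fixed points of the perturbed correspondence of $C$ are the $G_\Delta$-conjugacy classes of pairs $(g,p)\in C\times\hT_\Delta$ with $\zs_{g,t}(p)=p$. They are isolated by Lemma~\ref{lem:index}, hence finite in number.

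As $\Delta$ and $C$ vary, we obtain once each $G$-conjugacy class of triples $(g,p,\Delta)$ in which $\zs_{g,t}(p)=p$ and $\Delta\subset\zG(p)$ is invariant. Since $G$ acts freely on $\hT$, the Lefschetz--Hopf theorem and Lemma~\ref{lem:index} turn our sum into
\[
\sum_{(g,p)}\epsilon(g,p)\sum_{\substack{\Delta\subset\zG(p)\text{ invariant}\\ M_{\zG(p)-\Delta}\text{ simple}}}\mu(M_\Delta),
\]
the outer sum being over $G$-conjugacy classes. Boundary points contribute $0$ by Lemma~\ref{lem:cancel}, and the interior points contribute $R(\HHH)$. This establishes \eqref{eq:R} for systems without neutral spheres, and in particular for all Thurston maps other than $(2,2,2,2)$-maps.

Now let $\HHH$ be a pure Hurwitz class of Thurston maps for which the conditions of Theorem~\ref{thm:finite} fail. Write $\Delta$ for the simple multicurve in \eqref{eq:rec}, and substitute \eqref{eq:R} for each $R(\KKK)$. For a double coset $C\subset\HHH_\Delta$, each element of $\KKK/\Gb$ is the image of $D(C)/D(\KKK)$ elements of $C/G_\Delta$. By (F3), the invariant multicurves of $g_\Delta$ are the sets $\zG-\Delta$ with $\zG\supset\Delta$ invariant for $g$. Since $G_\zG$ fixes each curve of $\zG$, the result is a sum over the pairs $(g,\zG)\in\PPP(\HHH)$ and the simple invariant subsets $\Delta\subset\zG$. The summand is
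\[
|\det(I-M_\Delta)|\ \mu(M_{\zG-\Delta})\,\det(I-M_{\zG-\Delta})\,\ell(g_\zG).
\]
As $\det(I-M)=\det(I-M_\Delta)\det(I-M_{\zG-\Delta})$, summing over $\Delta$ gives \eqref{eq:N}. \qed

\subsection*{Proof of Corollary~\ref{cor:four}}
There are three $G$-orbits of curves, given by $E(\zg)=12$, $13$, $23$, and they correspond to the cusps of $\cM$. Fix a curve $\zg_J$ of each type $J$. Let $a_{IJ}$ be the sum over $g\in\HHH/G$ of the weights of the curves of type $I$ in $\zl_g\zg_J$. Then $\tr(a_{IJ})=\sum_i\delta_i$. By \eqref{eq:local}, $a_{IJ}$ is the sum of the local degrees of $X$ at the cusps of $\cW$ which $X$ sends to $I$ and $Y$ sends to $J$. So every row has sum $\deg X$. Proposition~\ref{prop:lefschetz} gives
\begin{align*}
L(\HHH)&=\deg Y-(a_{13,13}-a_{12,13})-(a_{23,23}-a_{12,23})\\
&=\deg Y+\deg X-\textstyle\sum_i\delta_i .
\end{align*}
For $\zG\ne\emptyset$, both spheres of $S_\zG$ have three marked points, so $\ell(g_\zG)=R(\KKK)=D(\KKK)=1$. Such a pair contributes $\max(\delta_i-1,0)$ to \eqref{eq:R}, which gives the value of $R(\HHH)$. The count of obstructed classes follows from Proposition~\ref{prop:noneutral}. \qed

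\end{document}
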